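\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,tabularx,microtype}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Lower}{\textsc{Lower}}
\title{The Second Term in the Comparison Complexity\\ of Minimum Spanning Tree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that finding the minimum spanning tree of the complete graph takes $\binom n2+\Theta(n^{3/2})$ weight comparisons in the deterministic worst case. More generally, the optimum is $m+\Theta(\sqrt{mn})$ for every dense graph, and for almost every graph with $n$ vertices and $m$ edges once $m/n$ exceeds an absolute constant. On an arbitrary simple graph, $m+O(\sqrt{mn}\log(n^2/m))$ comparisons suffice, and every simple graph of sufficiently large minimum degree $\delta$ requires $m+\Omega(n\sqrt\delta)$. Known randomized techniques need only $m+O(n\log^2(2m/n))$ comparisons in expectation. Thus randomization provably helps, although both complexities are linear. The lower bound comes from an adversary that forces a choice between two incompatible ways of rejecting an edge. The upper bound comes from a filter that rejects edges in packets while leaving few packets unresolved at any vertex.
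\end{abstract}

\section{Introduction}
An edge can be left out of the minimum spanning tree (MST) only after it has been found heavier than some other edge. A connected graph with $n$ vertices and $m$ edges therefore needs at least $m-n+1$ comparisons. On a dense graph this is nearly enough to verify a proposed tree. Sort the tree edges, and compare every other edge with the heaviest edge on its tree path. On $K_n$ the total is $\binom n2+O(n\log n)$. How many comparisons does it take to find the tree?

\paragraph{Model.}
We use the model of Bosagh Zadeh~\cite{bz}. The graph $G$ is known in advance, its edge weights are distinct, and an algorithm pays only for comparing two weights. Let $D(G)$ be the least worst-case cost of a deterministic algorithm that outputs the minimum spanning forest (MSF) of $G$. Let $R(G)$ be the least worst-case expected cost of a randomized algorithm that never errs. All input graphs are simple, and logarithms have base two. The heavier edge of a comparison \emph{loses} it, and the lighter edge \emph{wins}.

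\paragraph{Results.}
For the complete graph we prove
\[
 D(K_n)=\binom n2+\Theta(n^{3/2}).
\]
This is one case of the formula $D(G)=m+\Theta(\sqrt{mn})$, which holds whenever $m/n$ is large and no small vertex set is unusually dense (Theorem~\ref{thm:spread}). It covers dense graphs, Ramanujan graphs, and random graphs of every average degree above an absolute constant (Corollary~\ref{cor:examples}). The two general bounds are
\[
 m-n+\frac n8\Bigl\lfloor\frac{\sqrt\delta}{2}\Bigr\rfloor
 \ \le\ D(G)\ \le\ m+O\Bigl(\sqrt{mn}\,\log\frac{n^2}{m}\Bigr),
\]
where $\delta$ is the minimum degree (Theorems~\ref{thm:lower} and~\ref{thm:upper}). They determine $D(G)-m$ for every graph, up to a factor $O(\log^2n)$ and an additive $O(n)$ (Corollary~\ref{cor:every}).

In contrast, $R(G)\le m+O(n\log^2(2m/n))$ for $m\ge n$ (Theorem~\ref{thm:random}). Hence $D(K_n)-R(K_n)=\Theta(n^{3/2})$. On regular graphs of a sufficiently large fixed degree, $D(G)/R(G)$ is bounded away from one.

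Two questions remain open. We do not know whether any graph needs the logarithmic factor in the upper bound. We also do not improve the bounds $1.641$ and $5.824$ of~\cite{bz} on the supremum of $D(G)/m$.

\paragraph{Why a square root appears.}
Take a path on the vertices $1,\dots,r$, and give weight $j$ to the edge from $j-1$ to $j$. Join one more vertex $v$ to all of them. If the edges at $v$ are very heavy, the task is to find the lightest of them, and comparing one with a path edge is a waste. If each edge $vj$ weighs slightly more than $j$, the task is to show that it exceeds the path edge of weight $j$. Now comparing two edges at $v$ is a waste.

The edges at $v$ can have the same relative order in both cases, so only a check against the path distinguishes the cases. An algorithm that checks once every $k$ comparisons wastes about $r/k$ of them in the first case. By changing to the second case between two checks, an adversary can make it waste about $k$. One of these numbers is at least $\sqrt r$. Section~\ref{sec:lower} plays this game at many vertices at once.

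\paragraph{The upper-bound algorithm.}
We process edges in packets of about $\sqrt{m/n}$ edges with a common endpoint, and find the lightest edge of each packet. The packet can be rejected once still lighter edges connect the graph. The algorithm repeatedly lowers a weight threshold and draws new packets to restore connectivity below it. When a cut runs out of unprocessed edges, the graph is split there, and the work on unresolved edges across the cut is lost. Section~\ref{sec:filter} shows that choosing the thresholds costs $O(1)$ amortized comparisons per packet and that little work is lost. A linear MSF algorithm handles the survivors.

\paragraph{Prior bounds.}
Karger, Klein and Tarjan~\cite{kkt} gave a randomized linear-time algorithm. Khanna, Putterman and Song~\cite[Theorem~4.1]{kps} proved that the MSF of any graph with $m$ edges can be found deterministically with $O(m)$ comparisons. We use their theorem as a black box. Bosagh Zadeh~\cite{bz} obtained $D(G)<5.824m$ for all graphs and constructed 5-regular graphs with $D(G)>1.641m$. His lower bound counts witnesses that can be recovered from the output. Since there are at most $\binom m{n-1}$ spanning trees, that method cannot give more than $m+O(n\log(2m/n))$. The main scan of his upper bound spends one comparison per edge, but no bound of the form $(1+o(1))m$ is stated there. We know of no earlier determination of the second term for $K_n$.

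Several of our tools are familiar. Packets of edges appear in the MST algorithms of Yao~\cite{yao} and of Gabow, Galil, Spencer and Tarjan~\cite{ggst}, and in~\cite{bz}. Recursion on a median threshold goes back to Camerini~\cite{camerini}. Splitting at sparse cuts is the usual way to obtain an expander decomposition~\cite{kvv}. We choose packets by the method of pessimistic estimators~\cite{raghavan}. Related averaging over possible executions fixes the schedules in~\cite{kps,bz}.

\section{A lower bound from the minimum degree}\label{sec:lower}

\begin{theorem}\label{thm:lower}
If $G$ has a subgraph with $\nu\ge1$ vertices and minimum degree at least $\delta\ge4$, then
\[
 D(G)\ge m-n+\frac\nu8\Bigl\lfloor\frac{\sqrt\delta}{2}\Bigr\rfloor .
\]
\end{theorem}

We first set aside one necessary comparison for each edge outside the MSF, and then count further comparisons. The following standard fact identifies the necessary ones.

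\begin{lemma}\label{lem:certificate}
Run a correct algorithm on weights $w$. Let $e$ be outside the MSF, and let $f$ be on the forest path between the ends of $e$. Then $e$ loses a comparison to an edge of weight at least $w(f)$.
\end{lemma}
\begin{proof}
Otherwise lower $w(e)$ to just below $w(f)$. No answer changes, but exchanging $f$ for $e$ now improves the output.
\end{proof}

\subsection{A backbone and its rows}
A connected simple graph of minimum degree at least three has a spanning tree in which at least a quarter of the vertices are leaves~\cite{kw}. Choose such a tree in each component of the given subgraph. Divide its leaves into two classes so as to maximize the number of subgraph edges between the classes. Each leaf then has at most half of its subgraph neighbors in its own class. Let $B$ consist of the larger class from each component, and let $A$ be the remaining vertices of the subgraph. Then $|B|\ge\nu/8$, and the vertices of $A$ in each component induce a connected graph.

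Put $r=\lceil\delta/2\rceil$. For each $v\in B$ choose $r$ subgraph edges from $v$ to $A$, and call them the \emph{row} of $v$. Number the rows $1,\dots,|B|$.

In each component take a rooted spanning tree on the vertices of $A$. These trees form the \emph{backbone}. Name the vertices of $A$ by $1,\dots,|A|$ so that parents precede their children, and give weight $j$ to the edge from $j$ to its parent. If $i<j$ lie in one component, the heaviest edge on their backbone path has weight exactly $j$.

An edge $vj$ of row number $\ell$ will be either \emph{low}, with weight $j+\ell/(|B|+1)$, or \emph{high}, with a weight in the row's \emph{band} $(n+\ell,n+\ell+1)$. All edges outside the backbone and the rows have fixed distinct weights greater than $3n$.

Consider any such weighting. Let $vi$ be the lightest edge of a row, and let $vj$ be another edge of that row. If $vj$ is high, it is heavier than the whole backbone. If it is low, then $vi$ is low and $i<j$. In either case $vj$ is heaviest on the cycle that it forms with $vi$ and the backbone. The backbone and the row minima form a forest. Consequently the MSF contains the backbone, the lightest edge of each row, and no other row edge.

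\subsection{The adversary}
Put $k=\lfloor\sqrt\delta/2\rfloor$, so that $k\ge1$ and $r\ge2k^2$. Initially all row edges are \emph{undecided}, and each row has an empty list of comparisons. To \emph{raise} a set of undecided edges of a row, assign them weights in its band, below all weights already assigned there, in the order of their ends in $A$. Assigned weights are final.

The adversary answers each comparison as it would be answered if all undecided edges were raised at that moment. If the loser $e$ is undecided, the adversary then acts as follows.
\begin{enumerate}
\item Suppose the winner is in the row of $e$. Append the comparison to the list of this row. If the list now has length $k$, \emph{freeze} the row by making all its undecided edges low.
\item Suppose the winner is outside the row of $e$. Call the comparison a \emph{check} of this row. Raise $e$ together with all edges occurring in the row's list, and empty the list.
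\end{enumerate}
When the algorithm stops, raise all edges that are still undecided.

We verify that the final weights agree with every answer. First let the two edges share a row. If both were undecided, their comparison entered the list. They are therefore raised together or made low together, and in both cases they are ordered by their ends in $A$. If exactly one was undecided, the row was not frozen, so the other edge was high and lost. The undecided edge later receives a smaller weight. If neither was undecided, there is nothing to prove.

Now let the two edges not share a row. Immediately after the comparison the loser has a final weight, which lies in its band if it was undecided. If the winner was undecided, its entire band lies below the loser, and so does its low weight. The answer again remains correct.

\subsection{Counting the surplus comparisons}
For each edge outside the MSF, use Lemma~\ref{lem:certificate} to \emph{designate} one comparison that it lost. For a low edge $vj$, choose a winner of weight at least $j$. For a high edge, choose a winner at least as heavy as the minimum of its row. For other edges choose arbitrarily. This designates at least $m-n$ comparisons. We show that the edges of each row also lose at least $k$ undesignated comparisons.

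If the row was frozen, consider the $k$ comparisons on its final list. Each has a low loser $vj$ and a low winner $vi$ with $i<j$. The winner weighs less than $j$, so the comparison is not designated.

If the row was never frozen, all its edges are high. A designated comparison lost by one of them has its winner in the same band, and hence in the same row. Thus no check of this row is designated. Consider the edges of the row that were undecided when the algorithm stopped. Each of them, except the row minimum, lost a comparison within the row. That comparison is still on the list, since emptying the list would have raised the edge. The list is shorter than $k$, so at most $k$ edges remained undecided. Each check raises at most $2k-1$ edges. The number of checks is therefore at least
\[
 \frac{r-k}{2k-1}\ge\frac{2k^2-k}{2k-1}=k .
\]
Every comparison has only one loser, so the total is at least $m-n+k|B|$. This proves Theorem~\ref{thm:lower}.\hfill$\square$

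\section{Upper bounds and where they are tight}\label{sec:upper}

\begin{theorem}\label{thm:upper}
Every graph with $n$ vertices and $m\ge1$ edges satisfies
\[
 D(G)\le m+O\bigl(\sqrt{mn}\,\log(n^2/m)\bigr).
\]
\end{theorem}

Our algorithm needs the logarithm only when small vertex sets are dense. Write $d=m/n$. For $C\ge1$, call $G$ \emph{$C$-spread} if every vertex set $S$ spans at most
\[
 C|S|\max\bigl\{\sqrt d,\ d\sqrt{|S|/n}\bigr\}
\]
edges.

\begin{theorem}\label{thm:spread}
For every $C\ge1$ there is a $d_0$ such that every $C$-spread graph with $m\ge d_0n$ satisfies
\[
 D(G)=m+\Theta(\sqrt{mn}).
\]
The implied constants depend only on $C$.
\end{theorem}

Both upper bounds follow by repeating one filter, which we construct in Section~\ref{sec:filter}.

\begin{lemma}\label{lem:filter}
Let $\Delta,L\ge1$ be integers. Suppose a simple graph has $N$ vertices and maximum degree at most $\Delta$, and every set $S$ of at most $N/2^L$ vertices spans at most $\Delta|S|/32$ edges. A deterministic algorithm can classify its edges as \emph{discarded}, \emph{kept} or \emph{untouched} with the following guarantees.
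\begin{enumerate}
\item Every discarded edge is heaviest on some cycle.
\item At most $N\Delta/16$ edges are untouched, and $O(NL\sqrt\Delta)$ are kept.
\item The number of comparisons is at most the number of discarded edges plus $O(NL\sqrt\Delta)$.
\end{enumerate}
\end{lemma}

\subsection{Repeating the filter}
Let $\sigma(x)$ be the least size of a vertex set $S$ of $G$ that spans more than $x|S|$ edges, with $\sigma(x)=n$ if there is none. Fix a cutoff $M\ge n$, and start with all $m_0=m$ edges untouched.

Suppose $m_i>M$ edges are untouched. Put $\Delta=\lceil m_i/n\rceil\le2m_i/n$. In the graph of untouched edges, split each vertex into as few copies as possible so that each copy receives at most $\Delta$ of its edges. The result is simple and has at most $n+2m_i/\Delta\le3n$ vertices. Add isolated vertices to make $N=3n$.

If a set $S$ of copies spans more than $\Delta|S|/32$ edges, its image in $G$ has at most $|S|$ vertices and spans at least as many edges. Hence $|S|\ge\sigma(m_i/(32n))$. Lemma~\ref{lem:filter} therefore applies with some $L\le\log\bigl(6n/\sigma(m_i/(32n))\bigr)$. It leaves $m_{i+1}\le3m_i/8$ edges untouched. A cycle of the split graph gives a closed trail of $G$, so each discarded edge is also heaviest on a cycle of $G$.

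When at most $M$ edges are untouched, apply the linear algorithm of~\cite{kps} to these edges and all the kept edges. This returns the MSF of $G$. No edge is discarded twice, so
\begin{equation}\label{eq:master}
 D(G)\le m+O\biggl(M+\sum_{i:\,m_i>M}\sqrt{m_in}\,
          \log\frac{6n}{\sigma(m_i/(32n))}\biggr).
\end{equation}
Write $y_i=m/m_i$. Since $y_i\ge2^i$, the sum $\sum_i y_i^{-1/2}(1+\log y_i)$ is bounded by an absolute constant.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
For $m\le n$ use~\cite{kps} directly. Otherwise take $M=n$. In a simple graph $\sigma(x)\ge x$ for $x\le n$. The logarithm in \eqref{eq:master} is thus at most $\log(192n^2/m)+\log y_i$. Summing gives the bound, since $n^2/m\ge2$.
\end{proof}

\subsection{Graphs without small dense sets}
\begin{proof}[Proof of Theorem~\ref{thm:spread}]
For $C\sqrt d\le x\le d$, the spread condition gives $\sigma(x)\ge n(x/(Cd))^2$. Take $M=32Cn\sqrt d$. Every logarithm in \eqref{eq:master} is then at most $\log\bigl(6(32Cy_i)^2\bigr)$, which gives the upper bound.

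For the lower bound, repeatedly delete a vertex of degree less than $d$. This removes fewer than $dn=m$ edges, so a nonempty subgraph of minimum degree at least $d$ remains. Its $\nu$ vertices span at least $d\nu/2$ edges. If $d>4C^2$, the spread condition forces $\nu\ge n/(4C^2)$. By Theorem~\ref{thm:lower},
\[
 D(G)-m\ge\frac{n}{32C^2}\Bigl\lfloor\frac{\sqrt d}2\Bigr\rfloor-n .
\]
This is $\Omega(n\sqrt d)$ once $d$ is large in terms of $C$.
\end{proof}

\begin{corollary}\label{cor:examples}
The formula $D(G)=m+\Theta(\sqrt{mn})$ holds in each of the following cases.
\begin{enumerate}
\item $m\ge cn^2$ for a fixed $c>0$, and $n$ is sufficiently large. In particular, $D(K_n)=\binom n2+\Theta(n^{3/2})$.
\item $G$ is a Ramanujan graph whose degree exceeds an absolute constant.
\item With probability at least $1-2/n$, when $G$ is a uniformly random graph with $n$ vertices and $m$ edges and $m/n$ exceeds an absolute constant.
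\end{enumerate}
\end{corollary}
\begin{proof}
Consider a set of $s=\alpha n\ge1$ vertices. In the first case it spans at most $s^2/2\le sd\sqrt\alpha/(2c)$ edges, so $G$ is $1/(2c)$-spread. In the second case the degree is $2d$ and the second largest adjacency eigenvalue is at most $2\sqrt{2d}$. By the expander mixing lemma the set spans at most $s(d\alpha+\sqrt{2d})$ edges, so $G$ is $3$-spread.

In the third case any $j$ specified edges are all present with probability at most $p^j$, where $p=m/\binom n2\le4d/n$. Put $j=\lceil16s\max\{\sqrt d,d\sqrt\alpha\}\rceil\ge16s$. The probability that some set of size $s$ spans at least $j$ edges is at most
\[
 \binom ns\Bigl(\frac{\mathrm e\,s^2p}{2j}\Bigr)^j
 \le\Bigl(\frac{\mathrm e}\alpha\Bigr)^s\Bigl(\frac{\sqrt\alpha}2\Bigr)^{16s}
 \le\Bigl(\frac\alpha2\Bigr)^s\le\frac{s}{n2^s}.
\]
These bounds sum to at most $2/n$. Outside this event $G$ is $16$-spread.
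\end{proof}

\subsection{The cost of an arbitrary graph}
The quantity $\sqrt{mn}$ cannot describe every graph, since pendant edges increase it without affecting $D(G)$. Let $\rho(G)$ be the maximum of $\nu\sqrt\delta$ over the nonempty subgraphs of $G$, where $\nu$ is the number of vertices of the subgraph and $\delta$ is its minimum degree.

\begin{corollary}\label{cor:every}
For every graph with $m\ge1$,
\[
 m-2n+\rho(G)/16\le D(G)\le m+O\bigl(\rho(G)\log^2n\bigr).
\]
\end{corollary}
\begin{proof}
The lower bound follows from Theorem~\ref{thm:lower} if the maximizing subgraph has $\delta\ge4$, and from $D(G)\ge m-n$ otherwise.

For $j\ge0$ let $G_j$ be obtained by repeatedly deleting vertices of degree less than $2^j$. It has $\nu_j\le2^{-j/2}\rho(G)$ vertices, and at most $2^{j+1}\nu_j$ of its edges lie outside $G_{j+1}$. By Theorem~\ref{thm:upper}, the MSF of those edges costs one comparison per edge plus $O(\rho(G)\log n)$. These edge sets partition the edges of $G$, and $O(\log n)$ of them are nonempty. Their forests have $O(\rho(G))$ edges in total, so a final call to~\cite{kps} costs $O(\rho(G))$.
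\end{proof}

\section{A filter with one comparison per edge}\label{sec:filter}

We now prove Lemma~\ref{lem:filter}. If $\sqrt\Delta<64L$, keep every edge. There are at most $N\Delta/2<32NL\sqrt\Delta$ of them. Otherwise put
\[
 \varphi=\frac1{64L},\qquad
 k=\Bigl\lfloor\frac{\sqrt\Delta}{L}\Bigr\rfloor,\qquad
 a=\Bigl\lfloor\frac{\sqrt\Delta}{64}\Bigr\rfloor,\qquad
 Y=\frac{12}\varphi .
\]
Then $ak\le\varphi\Delta$, $k\ge\sqrt\Delta/(2L)$ and $a\ge\sqrt\Delta/128$. The algorithm forms disjoint \emph{packets} of $k$ edges. An edge is untouched until it enters a packet. The total number $T$ of packets satisfies
\begin{equation}\label{eq:packets}
 T\le\frac{N\Delta}{2k}\le NL\sqrt\Delta .
\end{equation}

\subsection{Lowering a threshold}
The work is divided into \emph{runs}, the first of which is on the whole vertex set. A run on $\nu\ge2$ vertices maintains a set $V$ of \emph{active} vertices, initially all $\nu$ of them, and a multigraph $\Gamma$ on $V$. Initially $\Gamma$ is a spanning tree of artificial edges. These are declared heavier than all real edges and are ordered arbitrarily among themselves. The run consists of the call $\Lower(-\infty)$, defined below.

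In a call $\Lower(\theta)$, an edge is \emph{light} if its weight is at most $\theta$, and \emph{heavy} otherwise. On entry we know which edges of $\Gamma$ are heavy. Their number $h$ is the \emph{size} of the call. The \emph{parts} of the call are the current components of $V$ under the light edges of $\Gamma$. A part is \emph{large} if it has at least $|V|/2$ vertices.

\paragraph{Drawing a packet.}
A draw specifies a nonempty set $U\subseteq V$ and, at each $u\in U$, some untouched edges called its \emph{candidates}. A vertex of $U$ is \emph{eligible} if it has at least $\varphi\Delta$ candidates. The draw \emph{fails} if fewer than $\varphi|U|$ vertices are eligible. In that case the total number of candidates is at most
\begin{equation}\label{eq:failure}
 \varphi|U|\cdot\Delta+|U|\cdot\varphi\Delta=2\varphi\Delta|U|.
\end{equation}
Otherwise we choose an eligible \emph{owner} and any $ak$ of its candidates, called the \emph{pool}. The packet consists of $k$ pool edges, selected without comparisons by the rule of Lemma~\ref{lem:choice}. Find its lightest edge, the \emph{champion}, and compare the champion with $\theta$. This uses at most $k$ comparisons. The packet is \emph{open} until it is explicitly closed.

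\paragraph{The call $\Lower(\theta)$.}
There are two kinds of packets. \emph{Probes} pay for the choice of thresholds, and \emph{anchors} restore connectivity.
\begin{enumerate}
\item While there is no large part and fewer than $h$ probes have been drawn in this step, draw a probe. Here $U=V$, and the candidates of $u$ are its untouched edges to other parts. Choose an eligible owner with the fewest open probes. Add the champion to $\Gamma$ if it is light. If the draw fails, end the run.

\item While there is no large part, do the following. Let $g$ be the current number of heavy edges of $\Gamma$. By linear selection~\cite{bfprt}, find the $\lfloor g/2\rfloor$ heaviest of them and the next heaviest, whose weight we call $\theta'$. Call $\Lower(\theta')$. On return, compare with $\theta$ every edge of $\Gamma$ that was added during that call.

\item Let $W$ be a large part. While $W\ne V$, draw an anchor. Here $U=V\setminus W$, and the candidates of $u$ are its untouched edges to $W$. Choose an eligible owner with the fewest anchors whose champions are light edges of $\Gamma$. If the new champion is light, add it to $\Gamma$, so that $W$ absorbs the owner's part. If it is heavy, close the anchor. If the draw fails, \emph{remove} the set $U$ by putting $V=W$.

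\item Delete from $\Gamma$ all heavy edges and all edges with an inactive end. Close the packets whose champions were deleted, and the probes from step~1 of this call whose champions were heavy. If $|V|\le\nu/2$, end the run. Otherwise return.
\end{enumerate}
Ending the run stops every call in progress. The outermost call never returns, since its parts are single vertices and it can reach step~4 only with $|V|=1$.

\paragraph{Discarding edges.}
When an anchor is closed in step~3, keep its champion and discard its other edges. When a packet is closed in step~4, discard its edges with two active ends and keep the rest. When the run ends, keep all edges of the packets that are still open.

Each discarded edge is heaviest on a cycle. In step~3 the cycle consists of the edge, the heavy champion, and a light path within $W$. In step~4 a packet contributes discarded edges only if its owner is active. Its champion must then be heavy, because a removed set is a union of parts and contains both ends or neither end of each light edge of $\Gamma$. All edges of the packet are therefore heavy, while light edges connect $V$. In both cases some real edge is heavy, so no light edge is artificial.

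\paragraph{Later runs.}
A run divides its vertices into \emph{successor sets}. Each set removed in step~3 is one successor. If a probe draw failed, the parts of that call are the remaining successors. Otherwise the final active set is the last successor. Each successor has at most $\nu/2$ vertices. Start a new run on every successor with more than $\max\{1,N/2^L\}$ vertices. A vertex takes part in at most $L$ runs, so
\begin{equation}\label{eq:runs}
 \sum_{\text{runs}}\nu\le NL .
\end{equation}
An untouched edge between two successors of a run was a candidate in a failed draw of that run. The sets $U$ of these draws are disjoint. By \eqref{eq:failure} and \eqref{eq:runs}, there are at most $2\varphi\Delta NL=N\Delta/32$ such edges in all. Every other untouched edge lies within a successor on which no run is started. These sets are disjoint, and by hypothesis they span at most $N\Delta/32$ edges. Thus at most $N\Delta/16$ edges remain untouched.

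\subsection{Paying for the thresholds}

\begin{lemma}\label{lem:stack}
A run on $\nu$ vertices has fewer than $5\nu$ open packets at the start of any draw. If it draws $T_0$ packets, it makes at most $kT_0+O(T_0+\nu)$ comparisons.
\end{lemma}
\begin{proof}
Edges leave $\Gamma$ only in step~4, when the active vertices form a single part. Hence $\Gamma$ always connects $V$, and a call of size $h$ begins with at most $h+1$ parts.

Fix a call of size $h$. The calls nested within it have higher thresholds, so their parts are unions of its parts. They delete only edges that are heavy for the fixed call, or entire parts together with their edges. Thus no part is ever split. Every added edge joins two parts of the call that adds it, and hence two parts of the fixed call. It follows that at most $h$ edges that are light for the fixed call are added during its whole execution.

A completed call therefore deletes its $h$ initial heavy edges and leaves at most $h$ new edges. It increases neither the number of edges of $\Gamma$ nor the number that are heavy for its caller. Steps~1 and~3 add only light edges. So $g\le h$ in step~2, and a call has at most half the size of its caller. The sizes of the calls in progress sum to less than $2\nu$. Each of them has directly added at most its size to $\Gamma$, so $\Gamma$ has fewer than $3\nu$ edges. At the start of a draw, an open packet either has its champion in $\Gamma$ or is a probe of a call in progress. This gives fewer than $5\nu$ open packets.

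The draws cost at most $kT_0$ comparisons. All other comparisons occur in step~2. There the absence of a large part means at least three parts, so $g\ge2$. The nested call has size $h'=\lfloor g/2\rfloor\ge g/3$, and the iteration costs $O(h')$ comparisons outside that call. It remains to sum the sizes of all calls.

The calls that draw their full number of probes have total size at most $T_0$. A call that ends step~1 with a large part skips step~2, and deletes its $h$ heavy edges in its own step~4. At most $\nu+T_0$ edges ever enter $\Gamma$, and each is deleted at most once. These calls thus have total size at most $\nu+T_0$. At most one other call occurs, the one with a failed probe draw, and its size is less than $\nu$. The sum is at most $2T_0+2\nu$. Since every call has positive size, this count also shows that the run terminates.
\end{proof}

\subsection{Bounding the open packets at a vertex}

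\begin{lemma}\label{lem:owner}
No vertex ever owns more than $Y$ open packets.
\end{lemma}
\begin{proof}
When a probe is drawn, $|V|>\nu/2$, so more than $\varphi\nu/2$ vertices are eligible. By Lemma~\ref{lem:stack} the chosen owner had fewer than $10/\varphi$ open probes. As $1/\varphi$ is an integer, no vertex ever owns more than $10/\varphi$ open probes.

Between draws, the open anchors are exactly those whose champions lie in $\Gamma$. We claim that after every step~4 these champions form a forest, and each vertex owns at most $1/\varphi$ of them. This holds at the start of the run. Anchors are added or closed only in steps~3 and~4, which contain no nested calls.

Consider the next execution of step~3. The light anchor champions in $\Gamma$ initially form a forest. They continue to do so, because each new one joins two parts. At any draw, those owned by $U$ have both ends in $U$, so there are fewer than $|U|$ of them. At least $\varphi|U|$ vertices are eligible, and the chosen owner therefore has fewer than $1/\varphi$ of them. If its new champion is light, the owner joins $W$ and is not chosen again in this step. Step~4 then closes all anchors with heavy champions, which restores the claim. During the step a vertex owns at most $1/\varphi+1$ open anchors. The total is at most $11/\varphi+1\le Y$.
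\end{proof}

\subsection{Choosing a packet from its pool}
Call the end of a pool edge other than the owner its \emph{far end}. A packet edge may have to be kept because its far end is removed while the packet is open. We want such edges to be about as rare in the packet as in the pool. The order of removal is unknown when the packet is chosen, so we provide for every order. An order $\pi$ of the vertices of a run orders each pool by far ends.

\begin{lemma}\label{lem:choice}
In a run on $\nu$ vertices, each packet can be chosen deterministically from the current pool and the earlier choices so that the following holds. Suppose $T_0$ packets are drawn. For every vertex order $\pi$ and all integers $0\le q_i\le ak$, let $x_i$ be the number of edges of packet $i$ among the first $q_i$ edges of its pool. Then
\[
 \sum_i x_i\le\frac2a\sum_i q_i+4T_0+2\nu\log\Delta .
\]
\end{lemma}
\begin{proof}
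Identify two orders if they agree on every pair of vertices with a common neighbor. Identified orders agree on all pools. These pairs form a graph of maximum degree less than $\Delta^2$, and each class of orders is an acyclic orientation of that graph. An acyclic orientation is recovered from its indegrees by repeatedly removing a source. There are thus at most $\Delta^{2\nu}$ classes.

For a given pool and order $\pi$, let $P_t$ consist of the first $ta$ pool edges. For a set $S$ of $k$ pool edges put
\[
 Z(S,\pi)=\sum_{t=1}^k2^{|S\cap P_t|-2t}.
\]
A uniformly random $S$ contains a given set $J$ with probability at most $a^{-|J|}$. Summing over $J\subseteq P_t$ gives $\mathbb E\,2^{|S\cap P_t|}\le(1+1/a)^{ta}\le3^t$. Hence $\mathbb E\,Z(S,\pi)\le4$ for every $\pi$.

Write $Z_i(\pi)$ for this quantity for packet $i$. Choose packet $j$ to minimize $\sum_\pi\prod_{i\le j}Z_i(\pi)$, where the sum is over classes. By averaging, each choice multiplies the sum by at most four. Every $\pi$ therefore satisfies
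\[
 \sum_i\log Z_i(\pi)\le2T_0+2\nu\log\Delta .
\]
The term with $t=\max\{1,\lceil q_i/a\rceil\}$ shows that $x_i\le\log Z_i(\pi)+2q_i/a+2$. Sum over $i$.
\end{proof}

\subsection{Counting the kept edges}
A kept edge has one of three origins. First, it may be the champion of an anchor closed in step~3. There are at most $T$ of these.

Second, its packet may have been open when the owner was removed, or when the run ended with the owner active. By Lemma~\ref{lem:owner}, this happens to at most $Y$ packets per vertex per run. By \eqref{eq:runs} they contain at most $YkNL=O(NL\sqrt\Delta)$ edges.

Third, its packet may have been closed in step~4 with the owner active and the far end inactive. In each run let $\pi$ order the vertices by time of removal, breaking ties arbitrarily and putting the vertices never removed last. If packet $i$ was closed in step~4 with an active owner, let $q_i$ count the edges of its pool whose far ends were then inactive. These are the first $q_i$ edges of the pool. For other packets put $q_i=0$. The kept edges of the third kind in this run number exactly $\sum_ix_i$.

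Suppose $q_i$ counts an edge $uz$ with owner $u$. Then $z$ was removed while packet $i$ was open, and $u$ remained active. By Lemma~\ref{lem:owner}, at most $Y$ packets of this run count the edge. Its ends go to different successors, so no other run counts it. Over all runs we obtain $\sum_iq_i\le YN\Delta/2$. Lemma~\ref{lem:choice}, with \eqref{eq:packets} and \eqref{eq:runs}, bounds the number of kept edges of the third kind by
\[
 \frac{YN\Delta}{a}+4T+2NL\log\Delta=O(NL\sqrt\Delta).
\]

Finally, Lemma~\ref{lem:stack} bounds the number of comparisons by $kT+O(T+NL)$. Each of the $kT$ packet edges is discarded or kept, and $O(NL\sqrt\Delta)$ are kept. This proves Lemma~\ref{lem:filter}.\hfill$\square$

\section{The saving from randomization}\label{sec:random}

The next bound is a routine combination of known techniques. We include it because Theorem~\ref{thm:lower} shows that no deterministic algorithm can match it.

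\begin{theorem}\label{thm:random}
If $m\ge n$, then $R(G)\le m+O\bigl(n\log^2(2m/n)\bigr)$.
\end{theorem}
\begin{proof}
Goddard, Kenyon, King and Schulman~\cite{gkks} showed that the maxima of $q$ given subsets of $n$ keys can be found without error using $O(n\log(2+q/n))$ expected comparisons. We combine this with the sampling of~\cite{kkt}, analyzed as in~\cite{chan}.

Order the edges uniformly at random, and compute the MSF of the first $n$. Given the MSF $F$ of the first $p<m$ edges, take the next $\min\{p,m-p\}$ edges as a batch. One set-maxima computation finds the heaviest edge on the $F$-path of every batch edge whose ends are connected in $F$. Compare each such batch edge with its path maximum, and discard it if it loses.

A batch edge survives exactly when it belongs to the MSF of itself and the first $p$ edges. By symmetry among these $p+1$ edges, this has probability at most $(n-1)/(p+1)$. Fewer than $n$ edges survive in expectation, so updating $F$ by~\cite{kps} has expected cost $O(n)$. There are $\lceil\log(m/n)\rceil$ batches. Each costs at most one comparison per edge plus $O(n\log(2m/n))$ in expectation.
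\end{proof}

Lemma~\ref{lem:certificate} gives $R(G)\ge m-n$. Together with Corollary~\ref{cor:examples}, these bounds show that $D(K_n)-R(K_n)=\Theta(n^{3/2})$. On a $\delta$-regular graph, Theorems~\ref{thm:lower} and~\ref{thm:random} give $D(G)/R(G)\ge1+\Omega(\delta^{-1/2})$ for all sufficiently large $\delta$.

\section*{Summary of comparison bounds}
Table~\ref{tab:bounds} places the new bounds beside the closest earlier ones.

\begin{table}[!htb]
\centering
\caption{Comparisons needed to find the MSF. Bounds are deterministic and worst-case unless marked otherwise.}\label{tab:bounds}
\small
\renewcommand{\arraystretch}{1.2}
\begin{tabularx}{\linewidth}{@{}l>{\raggedright\arraybackslash}Xl@{}}
\toprule
Source & Graphs & Comparisons\\
\midrule
Karger--Klein--Tarjan~\cite{kkt} & all, randomized & $O(m)$\\
Khanna--Putterman--Song~\cite{kps} & all & $O(m)$\\
Bosagh Zadeh~\cite{bz} & all & $<5.824m$\\
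Bosagh Zadeh~\cite{bz} & a 5-regular family & $>1.641m$\\
\midrule
Theorem~\ref{thm:lower} & large minimum degree $\delta$ & $m+\Omega(n\sqrt\delta)$\\
Theorem~\ref{thm:upper} & all simple graphs & $m+O(\sqrt{mn}\log(n^2/m))$\\
Corollary~\ref{cor:examples} & dense, Ramanujan or random, with $m/n$ large & $m+\Theta(\sqrt{mn})$\\
Corollary~\ref{cor:examples} & complete & $\binom n2+\Theta(n^{3/2})$\\
Theorem~\ref{thm:random} & $m\ge n$, randomized & $m+O(n\log^2(2m/n))$\\
\bottomrule
\end{tabularx}
\end{table}

\end{document}
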